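\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}[1]{\mathsf{#1}}
\newcommand{\Sym}[1]{\overline{\mathsf{#1}}}

\title{Finite presentations of combinatorial operads from monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giraudo's construction $\T$ turns a monoid $M$ into an operad of words, and
several finitely generated suboperads of $\T M$ are known to be finitely
presented. We determine all the monoids for which this holds for every
finitely generated suboperad. In the nonsymmetric setting, only the trivial
monoid has this property. In the symmetric setting, the monoids that have it
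form two explicit families. If the generators are required to contain the
unit as a letter, the answer in the symmetric setting is the class of locally
finite monoids. We also give presentations and dimensions for the symmetric
versions of Giraudo's operads of planar rooted trees, trees with a fixed arity,
Motzkin words, directed animals, and (segmented) integer compositions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An operad is a collection of abstract operations which can be plugged into one
another. A presentation of an operad lists basic operations together with
identities from which all the other identities follow. For an operad defined
by an explicit rule on combinatorial objects, it is a basic question whether
this list can be taken finite.

A large supply of such operads comes from the functor $\T$ of
Giraudo~\cite{Gir15}, which is related to earlier constructions of M\'endez and
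Nava~\cite{MN93} and of Berger and Moerdijk~\cite{BM03}. The elements of $\T M$
are the nonempty words on a monoid $M$. Giraudo studied the nonsymmetric (ns)
suboperads generated by certain small sets of words and found a finite
presentation for each of them, by a separate argument in each case. He asked
for presentations of their symmetric versions. The construction has since been
applied to pluriassociative operads~\cite{Gir16} and to monomial
orders~\cite{Dot20}.

In this paper, we consider all monoids and all finite sets of generators.
Call an operad \emph{coherent} if each of its finitely generated suboperads is
finitely presented. Our main result, Theorem~\ref{thm:main}, lists the monoids
$M$ for which $\T M$ is coherent, both as a ns operad and as a symmetric
operad. For instance, the symmetric operad $\T M$ is coherent when $M$ has two
elements and when $M = (\N, \max)$, but not when $M$ is a group with at least
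three elements. The theorem also shows that, over a finite monoid, any finite
set of words which all contain the unit generates a finitely presented
symmetric operad.

The closest earlier results come from universal algebra. A word
$(x_1, \dots, x_n)$ can be read as an operation $x_1 a_1 + \dots + x_n a_n$,
and the relations of a suboperad as linear identities between such operations.
The identities of the generic operation $xa + yb$ with $x$ and $y$ commuting
have no finite basis (see Poll\'ak and Szendrei~\cite{PS81}), and neither have
those of $2a + 3b$ (Kim~\cite{Kim82}). Kelly~\cite{Kel09} gives a finite basis
for the identities common to the operations $\pm a \pm b$. Lehtonen and
Waldhauser~\cite{LW23} classify the congruences on binary trees defined by one
binary word over a group. All these works deal with a single binary operation
symbol. Our negative results use the classical strategy of the subject, which
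is to build long terms on which short identities barely act. Our positive
results use the pumping argument of Parikh~\cite{Par66}.

The text is divided as follows. Section~\ref{sec:trees} expresses finite
presentability through moves on syntax trees. Section~\ref{sec:main} states the
classification. Section~\ref{sec:neg} proves that its conditions are necessary,
and Section~\ref{sec:pos} that they are sufficient. Section~\ref{sec:ex}
computes the symmetric presentations asked for in~\cite{Gir15}.

\section{Syntax trees and presentations} \label{sec:trees}

All operads are set-operads without elements of arity $0$, and they are
symmetric unless they are called ns.

\subsection{Coloured syntax trees}

Let $M$ be a monoid with unit $1$. The operad $\T M$ is defined by
$\T M(n) := M^n$ and
\[
    x \circ_i y := (x_1, \dots, x_{i-1}, x_i y_1, \dots, x_i y_m,
    x_{i+1}, \dots, x_n),
\]
and permutations act on the positions of the letters.

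Fix a finite set $G$ of words. A \emph{tree} is a planar rooted tree whose
internal vertices, called \emph{nodes}, are labelled by $G$, a node labelled
$g$ having $|g|$ children. Its leaves are numbered: from left to right in the
ns setting, and in any order in the symmetric setting. The \emph{shape} of a
tree is obtained by forgetting this numbering. Its \emph{degree} and
\emph{arity} are its numbers of nodes and of leaves.

Every vertex has a \emph{colour} in $M$. The root has colour $1$, and the
$i$th child of a node of colour $c$ labelled $g$ has colour $c g_i$. The
\emph{evaluation} of a tree is the word of the colours of its leaves. The
evaluations form the suboperad $\langle G \rangle$ generated by $G$. We write
$\|x\| \in \N[M]$ for the multiset of the letters of a word $x$, and $\|T\|$
for that of the evaluation of $T$. We call $\|T\|$ the \emph{content} of $T$.
In the symmetric setting, $x$ is an evaluation as soon as $\|x\|$ is the
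content of some tree.

\subsection{Moves}

A \emph{factor} of a tree is a connected set of nodes, regarded as a tree in
its own right, so that its colours are computed from its own root. A
\emph{move} replaces a factor by a tree with the same evaluation. (The factor
or its replacement may be the tree without nodes.) A move changes no colour
outside the factor. Its \emph{arity} is that of the factor, and its
\emph{degree} is the larger of the two degrees involved.

Finite presentability does not depend on the choice of a finite generating set.
Hence $\langle G \rangle$ is finitely presented if and only if, for some $K$,
any two trees with the same evaluation are connected by moves of degree at most
$K$.

We say that two trees of arity $n$ are \emph{linked} if they are connected by
moves of arity less than $n$.

\begin{Lemma} \label{lem:linked}
Let $M$ be finite. If, for all large $n$, any two trees of arity $n$ with the
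same evaluation are linked, then $\langle G \rangle$ is finitely presented.
\end{Lemma}
\begin{proof}
By induction on the arity, there is $n_0$ such that moves of arity less than
$n_0$ connect any two trees with the same evaluation. A string of $|M|$ unary
nodes has two vertices of the same colour, so a move of degree at most $|M|$
shortens it. Only finitely many trees of arity less than $n_0$ contain no such
string. Therefore moves of bounded degree suffice.
\end{proof}

\section{A classification of the monoids} \label{sec:main}

\subsection{The statement}

A monoid $M$ is of \emph{type A} if it satisfies the following two conditions.
\begin{enumerate}[label = (A\arabic*)]
    \item For all $p \ne 1$ and all $s, t \in M$,
    \[
        pst = pt, \quad \text{or} \quad pts = ps, \quad \text{or} \quad
        (pst = ps \text{ and } pts = pt).
    \]
    \item If $p \ne q$ and $pM = qM$, then $pM = \{p, q\}$.
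\end{enumerate}
It is of \emph{type B} if $M = N \sqcup \{\kappa\}$, where $N$ is a submonoid of
type A which has a zero, $\kappa^2$ is this zero, and
$t\kappa = \kappa t = \kappa$ for all $t \in N$. A trivial $N$ is allowed, and
gives the group of order two. A monoid is \emph{locally finite} if its finitely
generated submonoids are finite.

\begin{Theorem} \label{thm:main}
Let $M$ be a monoid.
\begin{enumerate}[label = (\roman*)]
    \item The ns operad $\T M$ is coherent if and only if $M$ is trivial.
    \item The operad $\T M$ is coherent if and only if $M$ is of type A or B.
    \item Every suboperad of $\T M$ generated by finitely many words, each
    containing the letter $1$, is finitely presented if and only if $M$ is
    locally finite.
\end{enumerate}
\end{Theorem}

For example, $(\N, \max)$ is of type A, and so is any left zero or null
semigroup with a unit adjoined. A right zero semigroup with a unit adjoined is
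of type A only if the semigroup has at most two elements.

\subsection{First properties}

\begin{Lemma} \label{lem:basic}
Let $M$ be of type A and $c \ne 1$.
\begin{enumerate}[label = (\alph*)]
    \item One has $cs^2 = cs$ for all $s$, and $1 \notin cM$.
    \item If $ce = c$ and $q = cu$, then $qeu = q$. Thus $qe = q$ or
    $qM = qeM = \{q, qe\}$.
    \item If $M$ has a zero, distinct elements generate distinct right ideals.
\end{enumerate}
Moreover, a finite subset of a monoid of type A or B lies in a finite submonoid
of the same type.
\end{Lemma}
\begin{proof}
Taking $t = s$ in (A1) gives $cs^2 = cs$. If $cs = 1$, this yields $s = 1$ and
then $c = 1$. For (b), we have $qeu = c(eu)^2 = ceu = q$, and we apply (A2).
For (c), the right ideal $\{p, q\}$ of (A2) would contain the zero, which
generates a right ideal with one element.

By (a), $M$ acts on $M \setminus \{1\}$ by idempotent maps. A finitely
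generated semigroup of idempotents is finite~\cite{GR52}. So if $M$ is finitely
generated, $xM$ is finite for each generator $x \ne 1$, and $M$ is finite.
Type A passes to submonoids, which proves the last claim for type A. For type
B, take a finite submonoid of $N$ containing the zero and add $\kappa$.
\end{proof}

\section{Suboperads without finite presentation} \label{sec:neg}

\subsection{Nonsymmetric operads}

\begin{Proposition} \label{prop:ns}
If $M$ is nontrivial, the ns operad $\T M$ is not coherent.
\end{Proposition}
\begin{proof}
Fix $p \ne 1$. Let $A, B, C, D, E$ be the words consisting of $6, 7, 8, 9, 10$
letters $p$, which we call \emph{blocks}. For blocks $X_1, \dots, X_m$, write
$[X_1 \cdots X_m]$ for the word $1 X_1 1 \cdots 1 X_m 1$. Set
\[
    G := \{[AE], [ABE], [BC], [D], [DC]\}, \qquad x_n := [A B^n D C^n E],
    \quad n \geq 1.
\]

Consider a tree with evaluation $x_n$. If some node has a colour other than
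$1$, one closest to the root has colour $p$. If $p^2 \ne p$, this node has two
adjacent children of colour $p^2$. As the generators begin and end with $1$,
the word $x_n$ then has two adjacent letters $p^2$, which is false. If
$p^2 = p$, this node lengthens a block of its parent to at least $13$ letters,
which is again impossible. So all nodes have colour $1$, and the blocks of
$x_n$ are exactly the blocks of the labels of the nodes.

The blocks $A$ and $E$ belong to one node, which must be the root. Since $x_n$
has no block $B$ followed immediately by $C$, the only node whose children are
all leaves is the one containing $D$. The nodes thus form a path. All blocks $B$
precede $D$ and all blocks $C$ follow it, which determines where each node is
grafted. Counting blocks leaves exactly two trees, whose labels from the root
down are
\[
    [AE], \underbrace{[BC], \dots, [BC]}_{n}, [D]
    \qquad \text{and} \qquad
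    [ABE], \underbrace{[BC], \dots, [BC]}_{n-1}, [DC].
\]
A move from one to the other involves both ends of the path, so its degree
exceeds $n$.
\end{proof}

\subsection{Generators containing the unit}

\begin{Proposition} \label{prop:pointed}
If $M$ is not locally finite, some finite set of words containing the letter
$1$ generates a suboperad of $\T M$ which is not finitely presented.
\end{Proposition}
\begin{proof}
Let $X$ be a finite set generating an infinite submonoid. K\"onig's lemma gives
distinct elements $p_0 = 1, p_1, p_2, \dots$ with $p_{i+1} \in p_i X$. List
$X \cup X^2$ as $s_1, \dots, s_m$, and put $D := 2^{m+2}$ and
$c_j := 3(D + 2^j)$. Let $g_j$ be the word made of $c_j + 1$ letters $1$
followed by $s_j$, and let $G := \{g_1, \dots, g_m\}$.

For a tree and a colour $b$, let $\nu(b)$ be the number of nodes of colour $b$.
Let $\iota(b)$ be the number of vertices of colour $b$ which are the root or a
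last child. Then $\sum_b \iota(b) = 1 + \sum_b \nu(b)$. The number of leaves of
colour $b$ is $\iota(b)$ plus the sum of the $c_j$ over the nodes of colour $b$.

For $n \geq 2$, let $T$ consist of two paths of nodes, in which each node is the
last child of the previous one. The first starts at the root and has colours
$p_0, p_2, \dots, p_{2n-2}$. The second starts at the first child of the root
and has colours $p_0, p_1, p_3, \dots, p_{2n-1}$. Choose the labels so that
both paths end with a last child of colour $p_{2n}$. In $T$, we have
$\iota(b) \leq 2$ and $\nu(b) \leq 2$ for all $b$.

Let $T'$ have the same content, with counts $\iota'$ and $\nu'$. Reducing
modulo $3$ gives $\iota'(b) \geq \iota(b)$. Since
$3D < c_j \leq 15D/4$, we also have $\nu'(b) \leq \nu(b)$. Summing over $b$
shows that all these inequalities are equalities. A sum of a known number,
at most two, of the $c_j$ determines its terms. So $T$ and $T'$ have the same
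labels at each colour.

For $0 < i < 2n$, the only node of colour $p_i$ in $T'$ must be a last child.
Hence $T'$ contains the same two paths. A move which exchanges the numbers of
the two leaves of colour $p_{2n}$ between these paths involves both their
parents, so it has degree at least $n$. As this exchange preserves the
evaluation, $\langle G \rangle$ is not finitely presented.
\end{proof}

\subsection{A rigidity lemma}

Let $e, p, t \in M$, and let $\sigma$ be a nonempty word in which $t$ does not
occur. Let $r$ be a word of length $5$ with $r_1 = p$ and $r_5 = pt$, and let
$h$ be a word of length $6$ with $h_1 = t$. We write $cx$ for the word $x$
multiplied letterwise on the left by $c$. For $a \in \{1, p\}$, a colour $c$ is
\emph{$a$-neutral} if $c\sigma$ is a rearrangement of $a\sigma$. Maps defined on
$M$ are extended to words and multisets by summation.

\begin{Lemma} \label{lem:rigid}
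Assume that for each $a \in \{1, p\}$ there is a map
$w : M \to \{-1, 0, 1, 2\}$ such that, for all $c \in M$,
\begin{enumerate}[label = (W\arabic*)]
    \item $w(a\sigma) = 0$, and $w(c\sigma) > 0$ unless $c$ is $a$-neutral;
    \item $w(ce) \geq w(c)$ if $c$ is $a$-neutral;
    \item $w(cr) > w(c)$ and $w(ch) > w(c)$.
\end{enumerate}
Assume also one of the following.
\begin{enumerate}[label = (H\arabic*)]
    \item $e = 1$; no letter of $\sigma$ or $h$ is $1$-neutral; and none of
    $1, r_2, \dots, r_5$ and the letters of $p\sigma$ is $p$-neutral.
    \item $e = p \ne 1$ is idempotent; $r = (e, 1, t, t, t)$ and
    $h = (t, \dots, t)$; and if $c$ is $t$ or a letter of $\sigma$, then
    $c \in eM \setminus \{e\}$, with $ce = e$ whenever $c$ is $1$-neutral.
\end{enumerate}
Then $\T M$ is not coherent.
\end{Lemma}

Under (H2), the two notions of neutrality coincide, and (W3) holds as soon as
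$w(ct) \geq 1$ for all $c$.

\begin{proof}
Let $g$ be the letter $e$ followed by $100$ copies of $\sigma$, and let
$G := \{r, g, h\}$. In this proof, juxtaposition of trees denotes grafting on the
first leaf. Let $F$ be one of $rg^m$, $g^{m+1}$, $g^m h$, with $m \geq 0$. Put
$a := p$ in the first case and $a := 1$ in the other two. We claim that any tree
$F'$ with the content of $F$ has the shape of $F$.

Give a node of colour $c$ and label $x$ the increment $w(cx) - w(c)$. The
increments of $F'$ add up to $w(\|F\|) - w(1)$, which is at most $13$ since
$w(a\sigma) = 0$. They are all nonnegative. Those of the nodes labelled $r$ or
$h$ are positive, and that of a $g$-node whose colour is not $a$-neutral is at
least $97$. Hence all $g$-nodes of $F'$ have $a$-neutral colours. Moreover, if
$F'$ has $i$ nodes $r$ and $j$ nodes $h$, then $4i + 5j \leq 65$. Comparing
arities modulo $100|\sigma|$ shows that $4i + 5j$ is $4$, $0$, or $5$ according
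to the case. So $F'$ and $F$ have the same number of nodes of each label.

If $F = rg^m$, the root of $F'$ is labelled $r$. Under (H1), this is because $1$
is not $p$-neutral. Under (H2), it is because $F'$ has a leaf of colour $1$,
while all letters of the generators except $r_2$ lie in $eM$, which does not
contain $1$.

Call \emph{chain} a maximal sequence of $g$-nodes, each being the first child of
the previous one. Its \emph{end} is the first child of its last node. The
\emph{main chain} starts at the first child of the root if $F = rg^m$, and at
the root otherwise. It may be empty, in which case its end is its starting
vertex. If $F = g^m h$, the content contains neither $1$ nor $e$, so the end of
the main chain is the $h$-node. In the other two cases, this end is a leaf.

Any other chain starts at a non-first child of a $g$-node or of the $r$-node, or
at a child of the $h$-node. Under (H1), such a vertex is not $a$-neutral, so
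there is no other chain. Under (H2), its colour is $t$ or a letter of $\sigma$,
because the second child of the $r$-node is the leaf of colour $1$. The end of
the chain is then a leaf of colour $e$. But $F$ has no such leaf if
$F = g^m h$, and otherwise it has only one, which in $F'$ is the end of the main
chain. This proves the claim.

Now consider a tree of shape $r g^n h$. A move of degree at most $n$ acts on a
factor $F$ as above, so it merely permutes leaves of $F$ which have the same
colour. In $rg^m$ and $g^{m+1}$, the first leaf is the only one of its colour.
So the shape of the whole tree is preserved. In $g^m h$, the leaves of colour $t$
are children of $h$. So the number carried by the first child of $h$ always
remains on a child of $h$. However, this leaf and the last child of $r$ both
have colour $pt$, and exchanging their numbers preserves the evaluation. As $n$
is arbitrary, $\langle G \rangle$ is not finitely presented.
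\end{proof}

\subsection{Consequences of coherence}

Call $s \in M$ \emph{odd} if $s^3 = s \ne s^2$.

\begin{Lemma} \label{lem:odd}
Assume that $\T M$ is coherent.
\begin{enumerate}[label = (\alph*)]
    \item If $ps^2 \ne ps$ and $ps \ne s$, then every $v \in M$ satisfies
    $vs = s$ or $vs^2 = s$.
    \item Every element $s$ is odd or satisfies $s^3 = s^2$.
    \item If $\kappa$ is odd, then $t\kappa = \kappa$ for all $t \ne \kappa$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $ps^2 \ne ps \ne s$, and note that $qs \ne q$ for $q \in \{s, ps\}$.
We first show that there is no word $h$ of length $6$, with first letter $t$,
such that
\begin{equation} \label{eq:h}
\begin{gathered}
    t \ne s, \qquad pts \ne ps, \qquad h_i s \ne s \text{ for all } i, \\
    ch \text{ has at least two letters other than } q,
    \text{ for all } c \in M \text{ and } q \in \{s, ps\}.
\end{gathered}
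\end{equation}
Indeed, take $e := 1$, $\sigma := s$, and $r := (p, 1, 1, ps, pt)$. Let $w$ be
$0$ at $q := as$ and $1$ elsewhere. Then (W1), (W2), (H1), and (W3) for $h$ are
immediate. If $c \ne q$, the word $cr$ contains $c$ twice. If $c = q$, its
letters $cp$ and $cps$ are not both $q$. So (W3) holds for $r$, and
Lemma~\ref{lem:rigid} contradicts coherence.

(a) Suppose that $vs \ne s$ and $vs^2 \ne s$. Put $t := vs$ if $pvs^2 \ne ps$,
and $t := vs^2$ otherwise. Then $t \ne s$ and $pts \ne ps$, whence $ts \ne s$. As
$cv$ and $cvs$ are never both $q$, the word $h := (t, t, v, v, vs, vs)$
satisfies~\eqref{eq:h}, which is impossible.

(b) If $s^3 \ne s^2$, apply (a) with $p = v = s$.

(c) By (a) with $p = s = \kappa$, every $t$ satisfies
$t\kappa \in \{\kappa, \kappa^2\}$. Suppose that $t \ne \kappa$ and
$t\kappa = \kappa^2$. Then $t^2\kappa = \kappa$ and $t^3\kappa = \kappa^2$, so $t$
is odd by (b). Hence $\kappa t \in \{t, t^2\}$. The equality $\kappa t = t$ would
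give $\kappa^3 = \kappa t \kappa = t\kappa = \kappa^2$. So $\kappa t = t^2$.
Therefore $\kappa t^2 = t \ne \kappa$ and $\kappa^2 t^2 = t^2$. Also
$t^2 \ne \kappa^2$, for otherwise $\kappa = t\kappa^2 = t^3 = t$. Thus neither
$\kappa$ nor $\kappa^2$ is fixed by right multiplication by $t^2$, whereas every
$ct$ is. It follows that $h := (t, \dots, t)$ satisfies~\eqref{eq:h} with
$p = s = \kappa$, a contradiction.
\end{proof}

\begin{Lemma} \label{lem:typeA}
If $\T M$ is coherent and $M$ has no odd element, then $M$ is of type A.
\end{Lemma}
\begin{proof}
We have $s^3 = s^2$ for all $s$. If $ps = 1$, then $p = p^3s^2 = p^2s^2 = 1$. So
for $p \ne 1$ we have $1 \notin pM$, and $p^2$ is an idempotent other than $1$.

\emph{Step 1: $ps^2 = ps$ for $p \ne 1$.} Suppose not. Then $s^2 \ne s$, and
Lemma~\ref{lem:odd}(a) with $v = s$ forces $ps = s$. Put $e := p^2$, so that
$es = s$. We use (H2) with $\sigma := s$ and $t := s^2$, where $w$ is $0$ at $s$
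and $1$ elsewhere. The idempotent $e$ is neutral, while $s$ and $t$ are not. If
$c$ is neutral, so is $ce$, whence $w(ce) = 1$. Finally, $ct = s$ would give
$s^2 = cs^3 = ct = s$. So Lemma~\ref{lem:rigid} applies, a contradiction.

\emph{Step 2: (A2) holds.} Suppose that $q \ne q'$ and $qM = q'M \ne \{q, q'\}$.
Then $q, q' \ne 1$. Write $q' = qu$ and $q = q'v$, and put $f := (uv)^2$,
$s := fu$, and $e := sf$. The element $f$ is an idempotent other than $1$, and by
Step 1 all elements of $fM$ are idempotent. We have $qs = q'$, and Step 1 gives
$q'u = q'$, whence $qe = q$. Thus $e \ne s$. Moreover $es = s$ and $se = e$, so
$eM = sM$. Since $qsM \ne \{q, q'\}$, there is $t \in sM \setminus \{s, e\}$.

We use (H2) with $\sigma := s$, where $w$ is $0$ at $s$ and $1$ elsewhere. If $c$
is neutral, then $ce = csf = e$. If $ct = s$, then $s = ct^2 = st = t$, which is
false. So Lemma~\ref{lem:rigid} applies again.

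\emph{Step 3: (A1) holds.} Otherwise, by symmetry, there are $p \ne 1$, $s$, and
$u$ with
\[
    psu \notin \{ps, pu\}, \qquad pus \ne ps.
\]
Then $s \ne 1$, and $ps \ne pu$ by Step 1. So for $a \in \{1, p\}$, the elements
$as$, $au$, $asu$ are distinct. Put $\sigma := (s, u)$, $t := su$, and
$h := (t, \dots, t)$. Let $w$ be $-1$ at $as$, $1$ at $au$, and $2$ elsewhere.

By Step 1, right multiplication by $u$ fixes every $ct$, and it fixes $cu$ when
$c \ne 1$. It does not fix $as$. Hence $w(ct) \geq 1$ for all $c$, and
$cs = cu = as$ never occurs. This gives (W1). The colours $as$ and $at$ are not
$a$-neutral, since multiplying them by $u$ gives $asu$. Neither is $au$: this
would imply $\{pus, pu\} = \{ps, pu\}$.

If $1$ is not $p$-neutral, we use (H1) with $r := (p, pt, pt, pt, pt)$. Here
$w(cr) \geq 3$ and $w(ch) \geq 6$, so (W3) holds. If $1$ is $p$-neutral, then
$e := p^2$ satisfies $es = s$ and $eu = u$. We then use (H2) with this $e$ and
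the map $w$ attached to $a = 1$. The colour $e$ is neutral, while $s$, $u$, $t$
are not. If $c$ is neutral, so is $ce$, whence $w(ce) = 2$. In both cases,
Lemma~\ref{lem:rigid} gives a contradiction.
\end{proof}

\begin{Proposition} \label{prop:necessary}
If $\T M$ is coherent, then $M$ is of type A or B.
\end{Proposition}
\begin{proof}
By Lemma~\ref{lem:typeA}, we may assume that $M$ has an odd element $\kappa$.
By Lemma~\ref{lem:odd}(c), $N := M \setminus \{\kappa\}$ is the set of all $t$
with $t\kappa = \kappa$, so it is a submonoid. For $t \in N$, we have
$(\kappa t)\kappa = \kappa^2 \ne \kappa$, so $\kappa t = \kappa$. It follows that
$\kappa^2$ is a zero of $N$. No $t \in N$ is odd, since
Lemma~\ref{lem:odd}(c) would give $\kappa t = t$. As $\T N \subseteq \T M$ is
coherent, $N$ is of type A.
\end{proof}

\section{Suboperads with a finite presentation} \label{sec:pos}

In this section, $M$ is finite and $G$ is a finite set of words on $M$.

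\subsection{Loops}

A \emph{$c$-loop}, or loop with \emph{base} $c$, is a tree with at least two
leaves, one of which is called the \emph{hole} and has a colour $e$ with
$ce = c$. We call $e$ the \emph{hole letter}. The other leaves are the
\emph{side leaves}, and their colours $s_1, \dots, s_m$ are the \emph{side
letters}. The \emph{yield} of the loop is the multiset
$y := [cs_1] + \dots + [cs_m]$. The same tree may be a loop for several bases.

Grafting a $c$-loop on a leaf of colour $c$ adds its yield to the content of a
tree. So does grafting the whole tree on the hole of a $1$-loop. We write $LS$
for the tree obtained by grafting $S$ on the hole of $L$.

For the next two lemmas, $M$ is of type A or B. In type A, a $c$-loop is
\emph{thin} if $cs_i e \ne cs_i$ for all $i$. In type B, it is \emph{thin} if all
its side letters are $\kappa$. Note that in type B, hole letters lie in $N$.

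\begin{Lemma} \label{lem:thin}
Suppose that there is a thin $c$-loop.
\begin{enumerate}[label = (\alph*)]
    \item There is $z \ne c$ such that the yield of each thin $c$-loop is a
    multiple of $[z]$.
    \item If $cu \ne z$, each thin $c$-loop is a thin $cu$-loop with the same
    yield.
    \item If the evaluation of some tree $S$ has only letters $u$ with $cu = z$,
    there is a $z$-loop whose yield is a multiple of $[z]$.
    \item There is a thin $c$-loop $L_*$, with hole letter $f$, such that every
    thin $c$-loop is also a thin $f$-loop.
\end{enumerate}
\end{Lemma}
\begin{proof}
In type B, take $z := c\kappa$. Then $cu \ne z$ means that $u \in N$, and (a) and
(b) follow from Lemma~\ref{lem:basic}(b) and~(c), the cases $c = 1$ and
$c = \kappa$ being immediate.

In type A, we prove the following statement.
\begin{equation} \label{eq:thin}
    \text{If } ce = c, \ z = cs, \ ze \ne z, \text{ and } cu \ne z,
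    \text{ then } cue = cu \text{ and } cus = z.
\end{equation}
Here $c \ne 1$. By Lemma~\ref{lem:basic}(b), we have $R := zM = \{z, ze\}$ and
$zes = z$. Put $q := cu$. If $q = ze$, we are done. So let $q \notin R$, and
choose $v \in \{u, ue\}$ with $zv \ne z$. The element $cv \in \{q, qe\}$
generates the same right ideal as $q$, so it is not in $R$. Thus $csv = zv$ is
neither $cv$ nor $cs$, and (A1) gives $cvs = z$. Hence $z \in qM$, so
$qM \ne \{q, qe\}$. By Lemma~\ref{lem:basic}(b), $qe = q$. Then $cv = q$ and
$qs = z$, which proves~\eqref{eq:thin}.

Suppose that two side letters $s$ and $s'$ of thin $c$-loops, with hole letters
$e$ and $e'$, give $z := cs \ne z' := cs'$. By~\eqref{eq:thin}, $z'e = z'$ and
$z's = z$, and symmetrically. So $zM = z'M = \{z, z'\}$. Right multiplication by
$e$ sends this set to $z'$, and right multiplication by $e'$ sends it to $z$.
Then $z' = zce = zc = zce' = z$, a contradiction. This proves (a), where
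$z \ne c$ because $ze \ne z$. Now (b) follows from~\eqref{eq:thin}.

(c) Let $L$ be a thin $c$-loop. Every letter $v$ of the evaluation of $LS$
satisfies $cv = z$. So $zv = z$ in type A, and $v = \kappa$ in type B. In both
cases $zvv' = z$ for any two such letters. Grafting a copy of $LS$ on each leaf
of $LS$ gives the required loop.

(d) If $L$ and $L'$ are thin $c$-loops, so is $LL'$. This is clear in type B, and
in type A it holds because $zee' = ze \ne z$ by (b). Choose $L_*$ so that $fM$ is
minimal. Then $feM = fM$ for the hole letter $e$ of any thin $c$-loop. In type B,
Lemma~\ref{lem:basic}(c) gives $fe = f$. In type A, $fe \ne f$ would give
$fM = \{f, fe\}$ and so $cM = cfM = \{c\}$, contrary to $z \ne c$. Thus every
thin $c$-loop is an $f$-loop. It is thin, because in type A the equality
$fse = fs$ implies $cse = cs$.
\end{proof}

\begin{Lemma} \label{lem:nonthin}
Let $c \ne 1$, and let $L$ be a $c$-loop which is not thin, with side letters
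$s_1, \dots, s_m$. There is a nonempty set $D$ of indices such that $L$ is a
$cs_i$-loop for each $i \in D$, and
\[
    \sum_{i \in D} \sum_{j=1}^m [c s_i s_j] = |D| \sum_{j=1}^m [c s_j].
\]
\end{Lemma}
\begin{proof}
In type B with $c = \kappa$, take $D := \{i\}$ for any $s_i \in N$. In the other
cases, let $I$ be the set of indices $i$ with $cs_i e = cs_i$ in type A, and with
$s_i \in N$ in type B. This set is nonempty, and $L$ is a $cs_i$-loop for
$i \in I$ (in type B, by Lemma~\ref{lem:basic}). If $i \in I$ and $j \notin I$,
then $cs_is_j = cs_j$; in type A, this is~\eqref{eq:thin}. It remains to treat
the indices in $I$, for which all products lie in a monoid of type A.

For $i, j \in I$, write $i \to j$ if $cs_is_j = cs_j$. Write $i \Rightarrow j$ if
$i \to j$ but $j \not\to i$. Note that $cs_i = cs_j$ implies $i \to j$. By (A1),
\begin{equation} \label{eq:absorb}
    \text{if } i \not\to j \text{ and } j \not\to i,
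    \text{ then } cs_is_j = cs_i \text{ and } cs_js_i = cs_j.
\end{equation}
Let $D$ be the set of the $j \in I$ for which no $i$ satisfies $i \Rightarrow j$.

If $D$ were empty, $\Rightarrow$ would have a cycle. Along this cycle the
elements $cs_i$ generate the same right ideal, and consecutive ones differ. By
(A2), consecutive indices $k \Rightarrow i \Rightarrow j$ then have
$cs_k = cs_j$. This gives $j \to i$, a contradiction. So $D$ is nonempty.

For $i, j \in D$, either both $i \to j$ and $j \to i$ hold, or neither does. In
both cases, $[cs_is_j] + [cs_js_i] = [cs_i] + [cs_j]$. It therefore suffices to
show that $i \to j$ for $i \in D$ and $j \in I \setminus D$.

Suppose that $i \not\to j$, and choose $k \Rightarrow j$. As $i \in D$, we have
$j \not\to i$, so $cs_is_j = cs_i$ by~\eqref{eq:absorb}. If $i \to k$, then
$v := s_js_k$ satisfies $cs_iv = cs_k$ and $cs_iv^2 = cs_js_k \ne cs_k$, contrary
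to Lemma~\ref{lem:basic}(a). So $i \not\to k$, and $k \not\to i$ since $i \in D$.
Apply~\eqref{eq:absorb} to $i$ and $k$, and put $u := s_is_j$. We obtain
\[
    cu = cs_i, \qquad cs_ku = cs_j, \qquad cus_k = cs_i.
\]
Condition (A1) for $s_k$ and $u$ then forces two of $cs_i$, $cs_j$, $cs_k$ to be
equal. This contradicts $i \not\to j$, $i \not\to k$, or $j \not\to k$.
\end{proof}

\subsection{Linking trees}

To \emph{place} a loop $\alpha$ in a word $x$ is to assign distinct positions of
$x$ to its leaves, so that the hole gets a letter equal to the base $c$ and a
side leaf with side letter $s$ gets the letter $cs$. If $c = 1$, we assign
positions to the side leaves only. A tree with evaluation $x$ \emph{ends with}
the placed loop if it is obtained by grafting the loop, with these leaf
numbers, on a leaf of colour $c$ of another tree. If $c = 1$, we require
instead that it be obtained by grafting another tree on the hole.

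Such a tree exists as soon as $\|x\| - y_\alpha$ is a content, and likewise for
several loops added in succession. Two trees with evaluation $x$ which end with
the same placed loop are linked, since their remaining factors have the same
evaluation and a smaller arity.

\begin{Proposition} \label{prop:sufficient}
Let $M$ be finite. If $M$ is of type A or B, or if every word of $G$ contains the
letter $1$, then the operad $\langle G \rangle$ is finitely presented.
\end{Proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:linked}, there are trees $T_j$ and $T_j'$, for
$j \geq 1$, which are not linked and have the same evaluation $x_j$, with
$|x_j| \to \infty$. We pass to subsequences freely. We may assume that the
multiplicity of each colour in $x_j$ is either constant, or positive and
tending to infinity. In the second case, the colour is \emph{abundant}.

Assume first that $M$ is of type A or B. Call a loop \emph{good} if its yield
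consists of abundant colours and, in addition, its base is $1$, or its base is
abundant, or it is thin and its base is a letter of $x_1$. Let $Y$ be the
additive monoid generated by the yields of the good loops. Every element of
$\|x_1\| + Y$ is a content.

A good loop $\alpha$ is \emph{active} if, for all $i$ and $m$, we have
$\|x_j\| - \|x_i\| \in m y_\alpha + Y$ for all large $j$. This property survives
passing to a subsequence. If $\alpha$ and $\alpha'$ are active, then by using an
intermediate index we see that, for each $m$,
\begin{equation} \label{eq:active}
    \|x_j\| - \|x_1\| \in m y_\alpha + m y_{\alpha'} + Y
    \qquad \text{for all large } j.
\end{equation}

\emph{Step 1: along a subsequence, there is an active loop $\alpha$ such that,
for large $j$, the tree $T_j$ is linked to a tree ending with $\alpha$.}

Shorten the unary strings of $T_j$ as in Lemma~\ref{lem:linked}, and consider the
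subtree rooted at a deepest node of arity at least $2$. There are finitely many
possible shapes for this subtree. So we may assume that $T_j$ is obtained by
grafting a fixed shape $S$, of arity at least $2$, on a \emph{marked} leaf of a
tree $U_j$, and that this leaf has a fixed colour $c$. Replacing $U_j$ by a tree
with the same evaluation turns $T_j$ into a linked tree.

In a subtree of height $|M|$, some path contains two vertices of the same colour.
Cutting out the part between them removes a loop or a unary tree, and changes no
colour. Iterating, we obtain
\[
    \|U_j\| = \|V_j\| + \sum_L m_L(j) \, y_L.
\]
Here $V_j$ has height less than $|M|$, and $L$ runs over a fixed finite set of
loops with their bases. If $m_L(j) > 0$, the base of $L$ is the colour of a
vertex of $U_j$. We may assume that $\|V_j\|$ is constant, and that each $m_L$ is
either constant, or positive and strictly increasing. In the latter case we say
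that $L$ \emph{grows}. Some loop grows, and the yield of a growing loop consists
of abundant colours. We may also assume that every abundant colour occurs on an
unmarked leaf of $U_1$.

Let $L$ be a growing loop, with base $b$. We express a positive multiple of $y_L$
as a sum of yields of good loops. If $b = 1$, then $L$ is good. If $b \ne 1$ and
$L$ is not thin, Lemma~\ref{lem:nonthin} provides loops with abundant bases. Now
let $L$ be thin, with yield a multiple of $[z]$, and consider the leaves of $U_1$
below a vertex of colour $b$.
\begin{itemize}
    \item If they all have colour $z$, Lemma~\ref{lem:thin}(c) provides a loop
    with the abundant base $z$.
    \item If an unmarked one has colour $b' \ne z$, then $L$ is good with base
    $b'$, by Lemma~\ref{lem:thin}(b).
    \item Otherwise the marked leaf is among them and $c \ne z$, so $L$ is a
    thin $c$-loop. If $cu = z$ for all leaf colours $u$ of $S$, we use
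    Lemma~\ref{lem:thin}(c) again. If not, we choose such a $u$ with $cu \ne z$,
    and $L$ is good with base $cu$. We call this last good loop
    \emph{exceptional}.
\end{itemize}
We may assume that each $m_L(j)$ is constant modulo the multiple used for $L$.
Since $\|x_j\| - \|x_i\| = \|U_j\| - \|U_i\|$, all the good loops just found are
then active. Fix one of them, $\alpha$.

Let $Z$ be the additive monoid generated by the yields of the loops whose base is
$1$ or the colour of a leaf of $U_1$. It contains the yields of all the loops
just found, and $\|U_1\| + Z$ consists of contents. For each $m$, we have
$\|U_j\| \in \|U_1\| + m y_\alpha + Z$ for large $j$.

If $\alpha$ is not exceptional, its base is $1$ or the colour of an unmarked leaf
of $U_j$. We can then replace $U_j$ by a tree ending with $\alpha$, placed on
unmarked positions, and we are done.

Let $\alpha$ be exceptional, coming from the thin $c$-loop $L$ and a leaf of $S$
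of colour $u$. Take $L_*$ and $f$ as in Lemma~\ref{lem:thin}(d). The yields of
$L$ and $L_*$ at base $c$ are proportional, so $\|U_j\| - y_L - y_{L_*}$ is a
content for large $j$. Thus we can replace $U_j$ by a tree which has $L_*L$ as a
subtree, with the marked leaf as its hole. The whole tree now has the factor
$L_*LS$.

The yield of the $f$-loop $L$ is a multiple of some $[z_*]$ with $cz_* = z$. So
$fu \ne z_*$, and by Lemma~\ref{lem:thin}(b), $L$ is an $fu$-loop with the same
yield. Hence $L_*LS$ has the same content as $L_*S$ with $L$ grafted on the
chosen leaf of $S$. A move of bounded arity exchanges these two factors, and
produces a tree ending with $\alpha$. This completes Step~1.

Applying Step 1 to $T_j'$ as well, we obtain a second active loop $\alpha'$. The
next step then shows that $T_j$ and $T_j'$ are linked, a contradiction.

\emph{Step 2: for large $j$, two trees with evaluation $x_j$ which end with
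placed active loops $\alpha$ and $\alpha'$ are linked.}

Place a second copy of $\alpha$ on positions used by neither given placement,
except that we keep its hole if its base is neither $1$ nor abundant. We compare
both given placements with this one. So we may assume that the placements are
disjoint, or that they share only their hole, whose colour $c$ is neither $1$
nor abundant.

If they are disjoint, then by~\eqref{eq:active} some tree ends with both, and we
are done. There is one exception, when both bases are $1$. Then the two loops
can be stacked at the root in either order. As their hole letters are $1$, a move
of bounded arity exchanges the two orders.

If they share their hole, both are thin $c$-loops. Take $L_*$, $f$, and $z_*$ as
above for this $c$, and fix a placement of $L_*$ with the same hole. It is enough
to link a tree ending with $\alpha$ to a tree ending with this placed $L_*$; the
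same argument applies to $\alpha'$.

Let $L$ be the tree underlying $\alpha$. Choose $a, b \geq 1$ with
$a y_L = b y_{L_*}$, so large that $L^a$ has at least as many side leaves as $L$
and $L_*$ together. By~\eqref{eq:active}, $\|x_j\| - y_{L_*} - a y_L$ is a
content for large $j$. Hence some tree with evaluation $x_j$ has $L_*L^a$ as a
subtree, in such a way that the last copy of $L$ has the given placement and the
side leaves of $L^a$ occupy all the side positions chosen for $L_*$. In the
factor $L_*L^a$, the hole has colour $f$ and all side leaves of $L^a$ have colour
$z_*$. The same is true of $L_*L_*^b$ and the side leaves of $L_*^b$. So a move of
bounded arity leads to a tree ending with the placed $L_*$. This completes Step~2
and the case of types A and B.

Finally, assume that every word of $G$ contains $1$. The colour of any vertex of
a tree is then also the colour of a leaf. Call a loop good if its hole letter is
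$1$, its yield consists of abundant colours, and its base is a letter of $x_1$.
We run the same proof, with two changes.

In Step 1, regard each non-unary node of $U_j$ as a loop with hole letter $1$,
based at its colour. Then $\|U_j\|$ is $[1]$ plus the sum of their yields. Every
growing loop $\alpha$ is good and active, and its base is the colour of a leaf of
$U_1$. If $\alpha$ has to be placed with its hole at the marked leaf, one move
transfers it to a leaf of $S$ of colour $1$. In Step 2, two loops sharing only
their hole can be stacked there in either order, and one move exchanges the two
orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) follows from Propositions~\ref{prop:necessary}
and~\ref{prop:sufficient} and Lemma~\ref{lem:basic}. Part (iii) follows from
Propositions~\ref{prop:pointed} and~\ref{prop:sufficient}.

For (i), by Proposition~\ref{prop:ns} it remains to treat the trivial monoid. The
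relations $g \circ_i h = g \circ_1 h = h \circ_1 g$ hold for all $g, h \in G$. By
induction on the degree, they turn any tree into a left comb, and they permute
the labels of a comb freely. The remaining relations form a congruence on the
commutative monoid $\N^G$. By R\'edei's theorem~\cite{Red65}, every congruence on
a finitely generated commutative monoid is finitely generated.
\end{proof}

\section{Some explicit presentations} \label{sec:ex}

We now write monoids additively, and $\N_\ell$ denotes the integers modulo
$\ell$. For a ns operad $\Op{P}$ of~\cite{Gir15}, let $\Sym{P}$ be the symmetric
operad generated by the same words. Denote the generator $0i$ by $a *_i b$ and
the generator $010$ by $[a, b, c]$. We abbreviate $a *_0 b$ to $ab$, and
$a *_1 b$ to $a \prec b$. Consider the relations
\begin{equation} \label{eq:rel}
    ab = ba, \qquad
    (a *_i b) *_j c = (a *_j c) *_i b, \qquad
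    (a *_i b) *_{i+j} c = a *_i (b *_j c).
\end{equation}

\begin{Theorem}
The following lists of relations are presentations. Generating series are
exponential, in the variable $X$.
\begin{enumerate}[label = (\roman*)]
    \item $\Sym{PRT} = \langle 01 \rangle \subset \T\N$ has the relations
    \[
        (a \prec b) \prec c = (a \prec c) \prec b, \qquad
        (a \prec (b \prec c)) \prec d = (a \prec b) \prec (d \prec c),
    \]
    and the series $X/(2 - e^X)$.
    \item $\Sym{FCat}^{(k)} = \langle 00, \dots, 0k \rangle \subset \T\N$ has the
    relations~\eqref{eq:rel} in which all subscripts lie between $0$ and $k$, and
    the series $(e^X - 1)/(k + 1 - ke^X)$. For $k = 1$, this is the operad
    $\Op{PW} = \Sym{Schr}$ of packed words.
    \item The suboperad of $\T\N_\ell$ generated by all the words $0i$ has the
    relations~\eqref{eq:rel} with subscripts in $\N_\ell$, and the dimensions
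    $\ell^n - (\ell - 1)^n$. It is $\Sym{Comp}$ for $\ell = 2$ and $\Sym{SComp}$
    for $\ell = 3$.
    \item $\Sym{DA} = \langle 00, 01 \rangle \subset \T\N_3$ has the relations of
    $\Op{PW}$ together with
    \[
        a \prec (b \prec (c \prec d)) = (ad) \prec (b \prec c),
    \]
    and the dimensions $3^n - 2^{n+1} + 2$.
    \item $\Sym{Motz} = \langle 00, 010 \rangle \subset \T\N$ has as relations the
    commutativity and associativity of $ab$, together with
    \[
        [a, b, c] = [c, b, a], \qquad [ad, b, c] = [a, b, c]d, \qquad
        [[a, b, c], d, e] = [ac, bd, e],
    \]
    and the series $(e^X - 1)/(2 + X - e^X)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The relations are checked by evaluation. In each case, we show that they identify
terms with the same evaluation, and we describe the evaluations. The enumerative
formulas follow from these descriptions.

(i) Modulo the first relation, terms are the labelled rooted trees of the operad
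$\Op{NAP}$ (see~\cite{Liv06}), where $a \prec b$ attaches $b$ to the root of $a$.
The evaluation records the depths. The second relation transfers a subtree from
a vertex to a sibling. Given two trees with the same depths, attach in both of
them all the grandchildren of the root to the same child. Then apply induction to
the subtree of that child. The evaluations are the words with a single $0$ whose
letters form an interval.

(ii) The last two relations turn $(a *_i b) *_j c$ into $a *_i (b *_{j-i} c)$ if
$i \leq j$, and into $a *_j (c *_{i-j} b)$ otherwise. By induction on the arity,
every term equals a right comb $a_1 *_{d_1} (a_2 *_{d_2} (\cdots))$. Its
evaluation determines the $d_i$, and it determines the order of the variables up
to exchanges of neighbours with $d_i = 0$. These exchanges follow from
$a(b *_j c) = (ab) *_j c = b(a *_j c)$. The evaluations are the words containing
$0$ whose consecutive distinct values differ by at most $k$.

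(iii) The third relation turns every term into a left comb. The second permutes
all the variables but the first. The first then exchanges the first variable with
any other variable of colour $0$. The evaluations are the words containing $0$.

(iv) An element of $\Op{PW}$ with a letter at least $3$ can be written
$A \prec (B \prec (C \prec D))$, where $A$, $B$, $C$ are products of variables.
The new relation subtracts $3$ from all its letters which are at least $3$. Thus
every element reduces to a packed word with letters at most $2$, and these words
are distinct modulo $3$.

(v) Call a term normal if it is a product of variables, or if it is $[A, B, C]$
with $B$ normal and with $A$ and $C$ products of variables. The relations give
\[
    [A, B, C] [A', B', C'] = [[AA', B, C], B', C'] = [AA'C, BB', C'].
\]
With the three displayed relations, this shows by induction on the arity that
every term equals a normal one. Since $[ad, b, c] = [a, b, cd]$ and
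$[a, b, c] = [c, b, a]$, the distribution of the variables between $A$ and $C$ is
immaterial. So, by induction again, normal terms with the same evaluation are
equal. The evaluations are the words whose letters form an interval containing
$0$, and in which every letter but the largest occurs at least twice.
\end{proof}

\section*{Concluding remarks}

Theorem~\ref{thm:main} settles finite presentability monoid by monoid. When
$\T M$ is not coherent, some of its suboperads are still finitely presented, as
Section~\ref{sec:ex} illustrates. We do not know whether one can decide, from a
finite monoid $M$ and a finite set $G$, if $\langle G \rangle$ is finitely
presented.

The proof of Proposition~\ref{prop:sufficient} argues by contradiction and gives
no bound on the degrees of the relations. It would be useful to have such a bound
in terms of $|M|$ and the lengths of the generators.

\end{document}
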